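\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title[Locally irregular decompositions of digraphs]
{Decomposability of digraphs to $3$ locally irregular subdigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A digraph is locally irregular if the two ends of each of its arcs have distinct outdegrees. Bensmail and Renault conjectured that the arcs of every oriented graph can be partitioned into $3$ locally irregular subdigraphs, which is a directed counterpart of the Local Irregularity Conjecture. They showed that $6$ subdigraphs suffice, and this was later improved to $5$. We prove the conjecture, for all digraphs. The number $3$ is best possible. The proof colours the vertices with triples of integers which prescribe their outdegrees in the three parts. Suitable triples are found by maximizing a weighted potential, in the spirit of work of Knox and \v{S}\'amal, and of Gir\~ao, Kittipassorn and Popielarz, on majority colourings.
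\end{abstract}

\maketitle

\section{Introduction}

Two vertices of equal degree can be found in any graph with more than one vertex, so a useful notion of an irregular graph may only ask that some pairs of vertices differ. Baudon, Bensmail, Przyby{\l}o and Wo\'zniak~\cite{BBPW15} called a graph \emph{locally irregular} if the ends of each of its edges have distinct degrees. Motivated by the 1--2--3 Conjecture~\cite{KLT}, now a theorem of Keusch~\cite{Keusch}, they conjectured that a graph which can be edge decomposed to locally irregular subgraphs at all can be decomposed to $3$ of them. One exception was found by Sedlar and \v{S}krekovski~\cite{SS}, and apart from it this \emph{Local Irregularity Conjecture} remains open. The first constant bound, $328$, is due to Bensmail, Merker and Thomassen~\cite{BMT}. It was lowered to $220$ in~\cite{LPS} and recently to $18$ in~\cite{LMSS}. Przyby{\l}o proved that $3$ subgraphs suffice if the minimum degree is at least $10^{10}$~\cite{P16}, and that $4$ suffice for $d$-regular graphs with $d\geq 54000$~\cite{P24}.

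This paper concerns the directed version of the problem. Our digraphs are finite and have no loops or parallel arcs, but may contain pairs of opposite arcs. A digraph without such pairs is an \emph{oriented graph}. A digraph $D=(V,A)$ is \emph{locally irregular} if $d^+_D(v)\neq d^+_D(u)$ for every arc $vu\in A$, where $d_D^+$ denotes the outdegree. It is \emph{decomposable} to $k$ locally irregular subdigraphs if $A$ has a partition into (possibly empty) sets $A_1,\ldots,A_k$ with every $(V,A_i)$ locally irregular. A single arc is locally irregular, so every digraph has such a decomposition for some $k$. In a directed cycle, consecutive arcs must lie in different parts, and hence odd directed cycles require $k\geq 3$. Bensmail and Renault, who introduced these notions, expected that no oriented graph requires more.

\begin{conjecture}[\cite{BR}]\label{BRConjecture}
Each oriented graph is decomposable to $3$ locally irregular subdigraphs.
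\end{conjecture}

They confirmed this for several classes, including acyclic oriented graphs. Since the arcs of any digraph can be split into two acyclic sets, they obtained the general bound of $6$. It was subsequently reduced by one, and to the best of our knowledge the following has been the strongest general result so far.

\begin{theorem}[see~\cite{BBPW18,BFHM}]
Each digraph is decomposable to $5$ locally irregular subdigraphs.
\end{theorem}

Other notions of local irregularity for digraphs are studied in~\cite{BFHM,GOW}. Our main result settles Conjecture~\ref{BRConjecture}, in a slightly stronger form.

\begin{theorem}\label{MainTheorem}
Each digraph is decomposable to $3$ locally irregular subdigraphs. Moreover, the decomposition can be chosen so that every vertex has positive outdegree in at most two of them.
\end{theorem}

Our starting point is an idea of Przyby{\l}o~\cite{P24}, present also in~\cite{P22}. Before any edge is placed, each vertex receives a tuple of integers which governs its future degrees, and an edge is then sent to a part in whose coordinate its two ends differ. In those papers the tuples are supplied by the Lov\'asz Local Lemma, and the degrees have to be large. Here the outdegrees may be small and the indegrees arbitrarily large, so the tuples must be found in another way.

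Section~\ref{OutlineSection} describes the plan of the argument, and Section~\ref{ToolsSection} contains the lemma which replaces the Local Lemma. Theorem~\ref{MainTheorem} is proved in Section~\ref{ProofSection}. We close with a few consequences of the proof.

\section{Outline of the main ideas}\label{OutlineSection}

A vertex $v$ of outdegree $d$ receives as its \emph{colour} a triple $p=(p_1,p_2,p_3)$ of nonnegative integers with sum $d$, at least one of which is $0$. The number $p_c$ is to be the outdegree of $v$ in the $c$-th subdigraph. An arc $vu$ may be put in that subdigraph only if the colours of $v$ and $u$ differ in position $c$. Each arc affects the outdegrees of its tail only. Thus, once the colours are fixed, every vertex can distribute its outgoing arcs independently of the others. If, say, $p=(a,b,0)$, then $v$ succeeds provided that no outneighbour has colour $p$, at most $b$ outneighbours have first coordinate $a$, and at most $a$ of them have second coordinate $b$.

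It remains to satisfy these conditions at all vertices at once. We give each vertex a \emph{reward}, which is $0$ when its condition fails and increases with the margin by which the condition holds. We then maximize a weighted sum of the rewards. If a vertex with reward $0$ is recoloured at random, it gains on average, while its inneighbours may lose. Suitable vertex weights allow us to replace the comparison of these two quantities by a local one: the gain available to a vertex has to exceed the total loss which its own outneighbours can cause. Indegrees do not appear in this inequality.

For large $d$ the inequality holds with room to spare. Roughly speaking, $v$ has $3d$ colours, its outneighbours spoil about $d$ of them, and the losses they can cause are worth another $d$. For small $d$ it is nearly tight, mainly because an outneighbour of larger outdegree can spoil colours of $v$ through both of its positive coordinates. We compensate by giving the colours \emph{masses} which do not increase with the outdegree, and by using a separate reward function for $d\leq 4$.

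\section{Tools}\label{ToolsSection}

We write $[k]=\{1,\ldots,k\}$. The sets of outneighbours and inneighbours of a vertex $v$ are denoted by $N^+(v)$ and $N^-(v)$. If $x=(x_v)_{v\in V}$ assigns colours to the vertices, then $x^{u\to q}$ is the assignment obtained from $x$ by changing the colour of $u$ to $q$.

The only tool we need is the lemma below. Its proof adapts an argument of Knox and \v{S}\'amal~\cite{KS} and of Gir\~ao, Kittipassorn and Popielarz~\cite{GKP}, who obtained majority colourings by minimizing a count of monochromatic arcs weighted by a Perron--Frobenius eigenvector. We need a version for arbitrary, nonlinear, functions of the outneighbourhood.

\begin{lemma}\label{PotentialLemma}
Let $D=(V,A)$ be a digraph. For $v\in V$, let $L_v$ be a finite nonempty set whose elements $p$ have masses $m(p)>0$, and let $\rho_v$ be a real function of $x\in\prod_{u\in V}L_u$ which depends only on the $x_u$ with $u\in\{v\}\cup N^+(v)$. Suppose there are numbers $\beta_{vu}\geq 0$, $vu\in A$, such that for every $x$:
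\begin{itemize}
\item[(i)] $\displaystyle \sum_{q\in L_u}m(q)\left(\rho_v(x)-\rho_v(x^{u\to q})\right)\leq \beta_{vu}$ for each arc $vu\in A$;
\item[(ii)] $\displaystyle \sum_{p\in L_v}m(p)\,\rho_v(x^{v\to p})>\sum_{u\in N^+(v)}\beta_{vu}$ for each $v\in V$.
\end{itemize}
Then there exists $x$ such that $\rho_v(x)>0$ for every $v\in V$.
\end{lemma}

\begin{proof}
There are finitely many $x$, so for some $\varepsilon>0$ the left-hand side of (ii) is always at least
$$g_v=\varepsilon+\sum_{u\in N^+(v)}\beta_{vu}.$$
Let $B$ be the $V\times V$ matrix with $B_{vu}=\beta_{vu}/g_v$ for $vu\in A$ and $B_{vu}=0$ otherwise. It is nonnegative and all its row sums are less than $1$. Hence, with $\mathbf{1}$ denoting the all-ones row vector, the series $y=\sum_{k\geq 0}\mathbf{1}B^k$ converges to a positive vector with $y=\mathbf{1}+yB$. The weights $w_v=y_v/g_v>0$ therefore satisfy
\begin{equation}\label{Weights}
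w_ug_u=1+\sum_{v\in N^-(u)}w_v\beta_{vu}\qquad\text{for every } u\in V.
\end{equation}

Choose $x$ maximizing $\Phi(x)=\sum_{v\in V}w_v\rho_v(x)$, and suppose that $\rho_u(x)\leq 0$ for some $u$. Changing $x_u$ affects only $\rho_u$ and the $\rho_v$ with $v\in N^-(u)$. By (i), the choice of $g_u$ and~\eqref{Weights},
\begin{equation}\label{Improvement}
\sum_{q\in L_u}m(q)\left(\Phi(x^{u\to q})-\Phi(x)\right)\geq w_ug_u-\sum_{v\in N^-(u)}w_v\beta_{vu}=1.
\end{equation}
So $\Phi(x^{u\to q})>\Phi(x)$ for some $q$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{MainTheorem}}\label{ProofSection}

\subsection{Vertex colours and slacks}

For $d\geq 0$, let $C_d$ be the set of triples $p=(p_1,p_2,p_3)$ of nonnegative integers with sum $d$ and with at most two positive coordinates. The elements of $\bigcup_{d\geq 0}C_d$ are called \emph{colours}. A colour is \emph{pure} if it has exactly one positive coordinate, and \emph{mixed} if it has two. It is of \emph{type} $(a,b)$ if its coordinates are $a,b,0$ in some order.

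We say that a colour $q$ \emph{meets} a colour $p$ at $c\in[3]$ if $q_c=p_c>0$. As no colour has three positive coordinates,
\begin{equation}\label{MeetOnce}
\text{distinct colours meet at no more than one position.}
\end{equation}
Moreover, for any $c\in[3]$, $t\geq 1$ and $e\geq 0$,
\begin{equation}\label{Lines}
\{q\in C_e: q_c=t\}\ \text{ consists of }\
\begin{cases}
\text{two mixed colours}&\text{if } t<e,\\
\text{one pure colour}&\text{if } t=e,\\
\text{no colours}&\text{if } t>e.
\end{cases}
\end{equation}

Let $p\in C_d$ with $d\geq 1$, and let $Q$ be a finite sequence of colours, not necessarily from $C_d$. For each $c$ with $p_c>0$, let $n_c(p,Q)$ be the number of terms of $Q$ meeting $p$ at $c$, and define the \emph{slack}
$$s_c(p,Q)=d-p_c+1-n_c(p,Q).$$
Thus a pure colour has one slack, and a mixed colour has two, whose sum is at most $d+2$. We call $p$ \emph{admissible} for $Q$ if $p$ is not a term of $Q$ and all its slacks are positive.

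\begin{claim}\label{RealizationClaim}
If $p\in C_d$ is admissible for $Q=(q^1,\ldots,q^d)$, then there is a partition $[d]=I_1\cup I_2\cup I_3$ such that for every $c\in[3]$ we have $|I_c|=p_c$ and $q^i_c\neq p_c$ for all $i\in I_c$.
\end{claim}

\begin{proof}
If $p$ is pure with $p_c=d$, then $n_c(p,Q)=0$ and we take $I_c=[d]$. Otherwise, by symmetry, let $p=(a,b,0)$ with $a,b\geq 1$. At most $b$ indices $i$ have $q^i_1=a$, and we put them in $I_2$. At most $a$ indices have $q^i_2=b$, and we put them in $I_1$. By~\eqref{MeetOnce}, no index is of both kinds. The remaining indices may go to either set, and we distribute them so that $|I_1|=a$ and $|I_2|=b$.
\end{proof}

\subsection{Masses and rewards}

We fix the following constants.
$$
\begin{array}{c|cccccccc}
d&1&2&3&4&5&6&7&\geq 8\\ \hline
M_d&12&11&9&7&6&5&5&4\\
\kappa_d&1&1&0.885&0.9&0.8&0.8&0.75&0.75
\end{array}
$$
For $d\geq 1$, the mass of $p\in C_d$ is $m(p)=2M_d$ if $p$ is pure, and $m(p)=M_d$ if $p$ is mixed. The colour $(0,0,0)$ has mass $1$. Consequently,
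\begin{equation}\label{LineMass}
\text{every nonempty set in~\eqref{Lines} has total mass } 2M_e.
\end{equation}

For $d\geq 2$ we define a symmetric function $F_d(s,s')$ of integers $s,s'$ with $s+s'\leq d+2$. It equals $0$ if $s\leq 0$ or $s'\leq 0$. For positive arguments and $d\leq 4$ it is given by
\begin{equation}\label{FSmall}
\begin{gathered}
F_d(1,s')=\tfrac12,\qquad F_d(2,2)=\tfrac23,\qquad F_d(2,3)=\tfrac{13}{18},\\
F_d(2,4)=\tfrac{20}{27},\qquad F_d(3,3)=\tfrac{22}{27},
\end{gathered}
\end{equation}
and for positive arguments and $d\geq 5$ by
\begin{equation}\label{FLarge}
F_d(s,s')=1-2^{-s}-2^{-s'}.
\end{equation}
The latter formula is modelled on the potential of Erd\H{o}s and Selfridge~\cite{ES}.

\begin{claim}\label{FClaim}
The function $F=F_d$ is nonnegative and nondecreasing in each variable, and for fixed $s'\geq 2$ the sequence $F(0,s'),F(1,s'),F(2,s'),\ldots$ is concave. Moreover, let $s,s'\geq 1$, $s+s'\geq 3$, and set
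$$\Delta=F(s,s')-F(s-1,s'),\qquad \Delta'=F(s,s')-F(s,s'-1).$$
Then:
\begin{itemize}
\item[(a)] $F(s,s')+\Delta+\Delta'\leq 1$;
\item[(b)] $\Delta+\Delta'\leq \frac12$;
\item[(c)] if $d\geq 5$ and $s'\leq e+1$ for an integer $e\geq 1$, then $\Delta\leq \frac12(1-2^{-e})$.
\end{itemize}
\end{claim}

\begin{proof}
Let $d\leq 4$. For $s'=2,3,4$, the values $54F(s,s')$ with $s=0,1,\ldots$ form initial segments of
$$(0,27,36,39,40),\qquad (0,27,39,44),\qquad (0,27,40),$$
respectively, and for $s'\in\{1,5\}$ all values with $s\geq 1$ are equal. This gives the first assertion. Substituting~\eqref{FSmall} we see that
$$3F(s,s')-F(s-1,s')-F(s,s'-1)=1$$
whenever $s,s'\geq 1$ and $s+s'\geq 3$. So (a) holds with equality, and (b) follows because $F(s,s')\geq \frac12$.

Let $d\geq 5$ and $s'\geq 1$. By~\eqref{FLarge}, the increment $F(s,s')-F(s-1,s')$ equals $\frac12-2^{-s'}$ for $s=1$ and $2^{-s}$ for $s\geq 2$. These increments are nonnegative, and they are nonincreasing in $s$ if $s'\geq 2$. We have $\Delta\leq 2^{-s}$ and $\Delta'\leq 2^{-s'}$, which yields (a), and also (b) when $s,s'\geq 2$. If, say, $s=1$, then $s'\geq 2$ and $\Delta+\Delta'=(\frac12-2^{-s'})+2^{-s'}=\frac12$. Finally, $\Delta\leq\max\{\frac14,\frac12-2^{-s'}\}$, which implies (c).
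\end{proof}

For $p\in C_d$, $d\geq 1$, and a finite sequence $Q$ of colours, we define the \emph{reward}
$$
r(p,Q)=\begin{cases}
\kappa_d/2&\text{if $p$ is admissible for $Q$ and pure,}\\
F_d(s,s')&\text{if $p$ is admissible for $Q$ and mixed, with slacks $s,s'$,}\\
0&\text{if $p$ is not admissible for $Q$.}
\end{cases}
$$
It lies in $[0,1]$, does not depend on the order of the terms of $Q$, and does not increase when a term is appended to $Q$. We write $Q+q$ for $Q$ with the term $q$ appended.

\subsection{The loss caused by a single outneighbour}

For $d\geq 1$ and $e\geq 0$, set
$$
\beta(d,e)=\begin{cases}
0&\text{if } e=0,\\
(1-2^{-e})M_e&\text{if } e\geq 1,\ d\geq 5 \text{ and } d>2e,\\
M_e&\text{otherwise.}
\end{cases}
$$

\begin{claim}\label{LossClaim}
Let $p\in C_d$ with $d\geq 1$, let $Q$ be a sequence of $d-1$ colours, and let $q^0\in C_e$. Then
$$\sum_{q\in C_e}m(q)\left(r(p,Q+q^0)-r(p,Q+q)\right)\leq \beta(d,e).$$
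\end{claim}

\begin{proof}
If $e=0$, then $C_e=\{q^0\}$ and the sum vanishes. Let $e\geq 1$. Since $r(p,Q+q^0)\leq r(p,Q)$, it suffices to bound
$$\Lambda=\sum_{q\in C_e}m(q)\left(r(p,Q)-r(p,Q+q)\right).$$
We may assume that $p$ is admissible for $Q$, as otherwise $\Lambda=0$. Only colours $q$ meeting $p$ contribute to $\Lambda$.

Suppose $p$ is pure. If $e<d$, then $\Lambda=0$. If $e\geq d$, then~\eqref{LineMass} gives $\Lambda\leq 2M_e\cdot\kappa_d/2\leq M_e=\beta(d,e)$.

Suppose now that $p$ is mixed, say $p=(a,b,0)$ with $1\leq a\leq b$. Let $s=s_1(p,Q)$ and $s'=s_2(p,Q)$. By~\eqref{MeetOnce},
$$s+s'\geq (b+1)+(a+1)-(d-1)=3,$$
so Claim~\ref{FClaim} applies. Appending a colour $q\neq p$ lowers the reward by $\Delta$ if $q$ meets $p$ at $1$, and by $\Delta'$ if $q$ meets $p$ at $2$.

If $e=d$, the colours of $C_e$ meeting $p$ are $p$, $(a,0,b)$ and $(0,b,a)$. By Claim~\ref{FClaim}(a),
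$$\Lambda=M_d\left(F_d(s,s')+\Delta+\Delta'\right)\leq M_d=\beta(d,d).$$
If $e\neq d$, then $p\notin C_e$, and by~\eqref{LineMass} and Claim~\ref{FClaim}(b),
$$\Lambda\leq 2M_e(\Delta+\Delta')\leq M_e.$$
It remains to improve this when $d\geq 5$ and $d>2e$. Then $b>e$, so no colour of $C_e$ meets $p$ at $2$. If also $a>e$, then $\Lambda=0$. Otherwise $s'\leq a+1\leq e+1$, and Claim~\ref{FClaim}(c) gives $\Lambda=2M_e\Delta\leq(1-2^{-e})M_e$.
\end{proof}

\subsection{A lower bound on the total reward}

Fix $d\geq 1$. For a finite sequence $Q$ of colours, let
$$T(Q)=\frac{1}{M_d}\sum_{p\in C_d}m(p)\,r(p,Q).$$
In this sum the reward of a pure colour is counted twice, and that of a mixed colour once. For $1\leq t\leq d-1$, put
$$f_t=f_{d-t}=F_d(d-t+1,t+1).$$
This is the reward of a colour of type $(t,d-t)$ for the empty sequence $\emptyset$, so
\begin{equation}\label{TEmpty}
T(\emptyset)=3\kappa_d+3\sum_{t=1}^{d-1}f_t.
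\end{equation}
Further, let
$$
h(t)=\begin{cases}
2f_t/(d-t+1)&\text{if } 1\leq t\leq d-1,\\
\kappa_d&\text{if } t=d,\\
0&\text{if } t=0 \text{ or } t>d,
\end{cases}
$$
and for a colour $q$ of type $(a,b)$, let
\begin{equation}\label{EllDefinition}
\ell(q)=\begin{cases}
f_a+\frac12\left(h(a)+h(b)\right)&\text{if $q$ is mixed and } a+b=d,\\
h(a)+h(b)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{claim}\label{LinearClaim}
If $Q=(q^1,\ldots,q^d)$, then $T(Q)\geq T(\emptyset)-\sum_{i=1}^d\ell(q^i)$.
\end{claim}

\begin{proof}
For $p\in C_d$ and a colour $q$, let $\pi(p,q)=1$ if $q=p$, let $\pi(p,q)=1/(d-p_c+1)$ if $q\neq p$ and $q$ meets $p$ at $c$, and let $\pi(p,q)=0$ otherwise. This is well defined by~\eqref{MeetOnce}. We first show that
\begin{equation}\label{SingleColour}
r(p,Q)\geq r(p,\emptyset)\left(1-\sum_{i=1}^d\pi(p,q^i)\right).
\end{equation}
This is clear if $p$ is pure or $p$ is a term of $Q$. Otherwise, let $s,s'$ be the slacks of $p$ for $Q$, and let $S,S'\geq 2$ be the corresponding slacks for $\emptyset$. Then $s\leq S$, $s'\leq S'$, and~\eqref{SingleColour} reads
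$$F_d(s,s')\geq \left(\frac{s}{S}+\frac{s'}{S'}-1\right)F_d(S,S').$$
If $s\leq 0$, $s'\leq 0$ or $s=s'=1$, the right-hand side is not positive. By symmetry we may thus assume that $s\geq 1$ and $s'\geq 2$. Using the concavity from Claim~\ref{FClaim} once in each variable, we obtain
$$F_d(s,s')\geq \frac{s}{S}F_d(S,s')\geq \frac{s}{S}\cdot\frac{s'}{S'}F_d(S,S').$$
As $\xi\eta\geq \xi+\eta-1$ for $\xi,\eta\leq 1$, this proves~\eqref{SingleColour}.

We multiply~\eqref{SingleColour} by $m(p)/M_d$ and sum over $p\in C_d$. It remains to check that for every colour $q$,
$$\sum_{p\in C_d}\frac{m(p)}{M_d}\,r(p,\emptyset)\,\pi(p,q)=\ell(q).$$
Suppose $q$ is not a mixed colour of $C_d$. By~\eqref{Lines}, the colours $p$ meeting $q$ at $c$ contribute $h(q_c)$ in total, for each $c\in[3]$. Suppose next that $q\in C_d$ is mixed, of type $(a,b)$. Then $p=q$ contributes $f_a$, and the two other colours of $C_d$ meeting $q$ contribute $h(a)/2$ and $h(b)/2$. Both cases agree with~\eqref{EllDefinition}.
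\end{proof}

\subsection{Comparison of the total reward with the losses}

\begin{claim}\label{GainClaim}
Let $d\geq 1$ and $Q=(q^1,\ldots,q^d)$, where $q^i\in C_{e_i}$ for $i\in[d]$. Then
$$M_d\,T(Q)>\sum_{i=1}^d\beta(d,e_i).$$
\end{claim}

\begin{proof}
For $d\neq 2$ we shall show that
\begin{equation}\label{PerArc}
\ell(q)+\frac{\beta(d,e)}{M_d}<\frac{T(\emptyset)}{d}\qquad\text{for all } e\geq 0 \text{ and } q\in C_e.
\end{equation}
The assertion then follows by summing~\eqref{PerArc} over the terms of $Q$ and applying Claim~\ref{LinearClaim}. For $e=0$ the left-hand side of~\eqref{PerArc} vanishes, so only $e\geq 1$ needs attention. The case $d=2$ is treated directly.

\medskip
\emph{Case 1: $d=1$.} Here $T(\emptyset)=3$, and $\ell(q)$ is the number of coordinates of $q$ equal to $1$. The left-hand side of~\eqref{PerArc} equals $2$ for $e=1$, and is at most $2+\frac{11}{12}$ for $e\geq 2$.

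\medskip
\emph{Case 2: $d=2$.} Among the six coordinates of $q^1$ and $q^2$, let $j$ be equal to $1$ and $k$ be equal to $2$. Then $j+k\leq 4$. The pure colours contribute at least $\max\{0,3-k\}$ to $T(Q)$. By~\eqref{FSmall}, the three mixed colours contribute:
\begin{itemize}
\item $3\cdot\frac23=2$ if $j=0$;
\item $\frac23+2\cdot\frac12=\frac53$ if $j=1$;
\item $2\cdot\frac12=1$ if $j=2$ and one of $q^1,q^2$ is of type $(1,1)$;
\item $\frac23$ or $3\cdot\frac12$ if each of $q^1,q^2$ has exactly one coordinate $1$, according as these coordinates are in the same position or not.
\end{itemize}
For $j\geq 3$ the pure colours alone contribute at least $2$. It follows that always $T(Q)\geq\frac53$. Moreover, $T(Q)<2$ is possible only if $j+k=4$ and neither term is of type $(1,1)$, which forces $e_1,e_2\geq 3$. Finally, if $e_1,e_2\leq 2$, then $j+2k\leq 4$, and the same list gives $T(Q)\geq\frac83$. As $M_2=11$, we conclude that
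$$
M_2\,T(Q)\geq\begin{cases}
\frac{55}{3}>9+9&\text{if both of $e_1,e_2$ are at least } 3,\\
22>12+9&\text{if exactly one of them is at least } 3,\\
\frac{88}{3}>12+12&\text{if neither of them is at least } 3.
\end{cases}
$$
This suffices, since $\beta(2,e)\leq 12$ for all $e$, and $\beta(2,e)\leq 9$ for $e\geq 3$.

\medskip
\emph{Case 3: $3\leq d\leq 7$.} The exact values of $f_t=f_{d-t}$ and $h(t)$ are as follows.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc|ccccccc}
d&f_1&f_2&f_3&h(1)&h(2)&h(3)&h(4)&h(5)&h(6)&h(7)\\ \hline
3&\frac{13}{18}&\frac{13}{18}&&\frac{13}{27}&\frac{13}{18}&0.885&0&0&0&0\\
4&\frac{20}{27}&\frac{22}{27}&\frac{20}{27}&\frac{10}{27}&\frac{44}{81}&\frac{20}{27}&0.9&0&0&0\\
5&\frac{23}{32}&\frac{13}{16}&\frac{13}{16}&\frac{23}{80}&\frac{13}{32}&\frac{13}{24}&\frac{23}{32}&0.8&0&0\\
6&\frac{47}{64}&\frac{27}{32}&\frac{7}{8}&\frac{47}{192}&\frac{27}{80}&\frac{7}{16}&\frac{9}{16}&\frac{47}{64}&0.8&0\\
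7&\frac{95}{128}&\frac{55}{64}&\frac{29}{32}&\frac{95}{448}&\frac{55}{192}&\frac{29}{80}&\frac{29}{64}&\frac{55}{96}&\frac{95}{128}&0.75
\end{array}
$$
In this range $\beta(d,e)=M_e$ for $e\geq 1$, except that $\beta(d,1)=6$ and $\beta(d,2)=\frac{33}{4}$ for $d\geq 5$, and $\beta(7,3)=\frac{63}{8}$.

For each $e\leq 7$ there are at most four types of colours in $C_e$. The next table gives the largest value of the left-hand side of~\eqref{PerArc}, rounded up, together with a type attaining it. For $e\geq 8$ it gives the upper bound $2\kappa_d+4/M_d$, rounded up, which is valid because $h(t)\leq\kappa_d$ for all $t$. The last row is computed from~\eqref{TEmpty} and rounded down.
{\small
$$
\renewcommand{\arraystretch}{1.15}
\setlength{\arraycolsep}{4pt}
\begin{array}{c|lllll}
&d=3&d=4&d=5&d=6&d=7\\ \hline
e=1&1.815\ (1,0)&2.085\ (1,0)&1.288\ (1,0)&1.445\ (1,0)&1.413\ (1,0)\\
e=2&2.186\ (1,1)&2.313\ (1,1)&1.950\ (1,1)&2.140\ (1,1)&2.075\ (1,1)\\
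e=3&2.325\ (2,1)&2.200\ (2,1)&2.194\ (2,1)&2.383\ (2,1)&2.074\ (2,1)\\
e=4&2.223\ (2,2)&2.359\ (2,2)&1.996\ (3,1)&2.083\ (3,1)&1.975\ (3,1)\\
e=5&2.274\ (3,2)&2.142\ (3,2)&2.287\ (3,2)&2.008\ (4,1)&1.866\ (4,1)\\
e=6&2.326\ (3,3)&2.196\ (3,3)&1.959\ (4,2)&2.313\ (3,3)&1.785\ (5,1)\\
e=7&1.441\ (4,3)&2.356\ (4,3)&2.094\ (4,3)&2.072\ (5,2)&2.315\ (4,3)\\
e\geq 8&2.215&2.372&2.267&2.400&2.300\\ \hline
T(\emptyset)/d&2.329&2.397&2.317&2.415&2.470
\end{array}
$$
}%
In every column the last entry exceeds all the others, so~\eqref{PerArc} holds.

\medskip
\emph{Case 4: $d\geq 8$.} Now $M_d=4$, $\kappa_d=\frac34$ and $f_t=1-2^{-t-1}-2^{-(d-t)-1}$. Hence $\sum_{t=1}^{d-1}f_t>d-2$, and by~\eqref{TEmpty},
$$\frac{T(\emptyset)}{d}>3-\frac{15}{4d}\geq\frac52+\frac1{32}.$$
We show that the left-hand side of~\eqref{PerArc} is at most $\frac52$. Since $f_1=f_{d-1}<\frac34$, $f_2<\frac78$ and $f_t<1$, we have $h(t)\leq\frac34$ for all $t$, and
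$$h(1)\leq\tfrac{3}{16},\qquad h(2)\leq\tfrac14,\qquad h(3)\leq\tfrac13,\qquad h(4),h(5)\leq\tfrac12.$$
\begin{itemize}
\item If $e\leq 3$, then $\ell(q)\leq\frac{7}{16}$ and $\beta(d,e)/4\leq\frac{33}{16}$, because $d>2e$.
\item If $e\in\{4,5\}$, then at most one coordinate of $q$ exceeds $2$. So $\ell(q)\leq\frac12+\frac14$, while $\beta(d,e)/4\leq\frac74$.
\item If $e\in\{6,7\}$, then at most one coordinate of $q$ exceeds $3$. So $\ell(q)\leq\frac34+\frac13$, while $\beta(d,e)/4\leq\frac54$.
\end{itemize}
Finally, let $e\geq 8$. Then $\beta(d,e)/4\leq 1$, and we need $\ell(q)\leq\frac32$. This follows from $h(t)\leq\frac34$ unless $q$ is of type $(a,b)$ with $1\leq a\leq b$ and $a+b=d$. In that case
$$\ell(q)=f_a\left(1+\frac1{a+1}+\frac1{b+1}\right),$$
which is at most $\frac34\cdot 2$ for $a=1$, at most $1+\frac13+\frac17$ for $a=2$, and at most $1+\frac14+\frac14$ for $a\geq 3$. None of these exceeds $\frac32$.
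\end{proof}

\subsection{A decomposition of $D$ to three locally irregular subdigraphs}

Let $D=(V,A)$ be any digraph, and write $d^+=d^+_D$. For $v\in V$, set $L_v=C_{d^+(v)}$. Given $x\in\prod_{v\in V}L_v$, let $Q_v(x)$ be the sequence of the colours $x_u$, $u\in N^+(v)$, in any order. Define
$$
\rho_v(x)=\begin{cases}
r(x_v,Q_v(x))&\text{if } d^+(v)\geq 1,\\
1&\text{if } d^+(v)=0,
\end{cases}
$$
and let $\beta_{vu}=\beta(d^+(v),d^+(u))$ for $vu\in A$.

Recolouring an outneighbour of $v$ alters only one term of $Q_v(x)$, so condition (i) of Lemma~\ref{PotentialLemma} holds by Claim~\ref{LossClaim}. Condition (ii) holds by Claim~\ref{GainClaim} if $d^+(v)\geq 1$, and reads $1>0$ if $d^+(v)=0$. Hence there is an assignment $x$ with all $\rho_v(x)$ positive. In particular, $x_v$ is admissible for $Q_v(x)$ whenever $d^+(v)\geq 1$.

For each such $v$, we distribute the arcs leaving $v$ among sets $A_1,A_2,A_3$ according to the partition provided by Claim~\ref{RealizationClaim}. Every arc is placed exactly once. For $c\in[3]$, the outdegree of each vertex $v$ in $D_c=(V,A_c)$ is then the $c$-th coordinate of $x_v$. By Claim~\ref{RealizationClaim}, the $c$-th coordinates of $x_v$ and $x_u$ differ for every $vu\in A_c$. Thus $D_1$, $D_2$ and $D_3$ are locally irregular. Each $x_v$ has at most two positive coordinates, which gives the second part of Theorem~\ref{MainTheorem}. \qed

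\section{Final remarks}

The decomposition can be found in time polynomial in $n=|V|$. Indeed, the estimates in the proof of Claim~\ref{GainClaim} show that we may take $\varepsilon=1/100$ in the proof of Lemma~\ref{PotentialLemma}. The weights are then obtained by solving the nonsingular rational linear system~\eqref{Weights}. Adding its equations gives $\varepsilon\sum_{v}w_v=n$, so $0\leq\Phi\leq 100n$. Each set $L_u$ has total mass at most $36n$. By~\eqref{Improvement}, any vertex with reward $0$ can therefore be recoloured so that $\Phi$ grows by at least $1/(36n)$. Starting from an arbitrary assignment, we reach one with all rewards positive after at most $3600n^2$ such steps. By contrast, it is NP-complete to decide whether two locally irregular subdigraphs suffice~\cite{BR}.

Grzelec, Onderko and Wo\'zniak~\cite{GOW} consider \emph{weak} local irregularity, where adjacent vertices need only have distinct indegree--outdegree pairs. Theorem~\ref{MainTheorem} immediately gives the bound $3$ for that notion as well.

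Our argument does not carry over to the Local Irregularity Conjecture itself. An undirected edge counts towards the degrees of both its ends, so the vertices can no longer realize their colours independently, as they do in Claim~\ref{RealizationClaim}. It would be interesting to know whether Lemma~\ref{PotentialLemma} can be combined with the results on degree constrained subgraphs used in~\cite{P24} to treat undirected graphs with small degrees.

\end{document}
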